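\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\FPNP}{\mathsf{FP}^{\mathsf{NP}}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{The worst case of O'Hara's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle three questions of Konvalinka and Pak on O'Hara's partition bijection. First, we prove that the largest number of steps which O'Hara's algorithm can take on a partition of $n$ is $\exp\bigl((\kappa+o(1))\sqrt[3]{n\log^2 n}\bigr)$, for a constant $0.746<\kappa<0.787$. Second, we give sharp bounds for identities whose graphs consist of paths and short cycles. Finally, we construct one identity for which computing O'Hara's map, by any method, is $\FPNP$-complete.
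\end{abstract}

\maketitle

\section{Introduction}

Andrews's identities~\cite{A} form a large family of extensions of Euler's theorem on partitions into distinct and odd parts. Their analytic proof takes one line. Bijective proofs came later, in the work of Remmel~\cite{R} and Gordon~\cite{G} that followed the involution principle of Garsia and Milne~\cite{GM}. O'Hara~\cite{O} found that these bijections are computed by a simple rule: whenever a part occurs too often, exchange some of its copies for copies of another part. The rule does not reveal how long this goes on.

\medskip

Konvalinka and Pak~\cite{KP} took up this question. They proved polynomial upper bounds when the graph of the identity has no long cycles, and they found an identity which needs $\exp\Omega(\sqrt[3]n)$ steps for infinitely many sizes $n$. In general the only upper bound was the number of partitions of $n$, which is $\exp\Theta(\sqrt n)$. They asked which bound is nearer the truth, whether a path can force $n\log n$ steps, and whether the map itself is hard to compute~\cite[\S\S 6.2--6.3]{KP}. See~\cite{P2} for the wider context. We know of no later improvement of their bounds.

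\medskip

In this paper we answer these questions. Our main result (Theorem~\ref{main}) is an asymptotic formula for the logarithm of the worst case number of steps. It improves both the upper and the lower bound, and it is analogous to Landau's formula $(1+o(1))\sqrt{n\log n}$ for the logarithm of the largest order of a permutation of $n$ letters~\cite{L}. The constant in our formula comes from an extremal problem about greatest common divisors. We also close the gaps left in~\cite{KP} for paths and for cycles of bounded length (Theorem~\ref{poly}).

\medskip

We then show that the difficulty lies in the map, and not only in O'Hara's way of computing it (Theorem~\ref{hard}). The closest earlier result is due to Best, Devillers, Jan\v car and O\v s\v t\'adal~\cite{BDJO}, who proved that liveness of token-conserving ring Petri nets is strongly $\mathsf{coNP}$-hard. O'Hara's algorithm on a cycle is such a net, of a restricted kind: it always stops, and its places are labelled by distinct divisors of the adjacent weights. Their theorem therefore does not apply, but our reduction uses their idea of alternating tests and buffers.

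\medskip

Section~\ref{defs} contains the definitions and Section~\ref{results} the statements. The proofs are in Section~\ref{proofs}. An application and some remarks follow in Sections~\ref{speedy} and~\ref{final}.

\section{Definitions and background}\label{defs}

\subsection{Andrews's identities and O'Hara's algorithm}
Let $(a_i)$ and $(b_i)$ be sequences with entries in $\{1,2,\dots,\infty\}$. Let $\varphi$ be a bijection from $\{i: a_i<\infty\}$ to $\{j: b_j<\infty\}$ such that $ia_i=\varphi(i)b_{\varphi(i)}$. We call these data an \emph{identity} and refer to them by the letter $\varphi$. Let $\cA$ be the set of partitions in which every $i$ occurs fewer than $a_i$ times, and define $\cB$ in the same way from $(b_i)$.

A \emph{step} of O'Hara's algorithm picks a part $j=\varphi(i)$ which occurs at least $b_j$ times, and replaces $b_j$ copies of $j$ by $a_i$ copies of $i$. Starting from $\lambda\in\cA$, one makes steps for as long as possible.

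\begin{thm}[\cite{O}; see also {\cite[Theorem 3.2 and \S4.2]{KP}}]
The algorithm stops. Its output $\psi(\lambda)$ and its number of steps $L_\varphi(\lambda)$ do not depend on the choices made, and $\psi\colon\cA\to\cB$ is a size-preserving bijection.
\end{thm}

Let $\cL_\varphi(n)$ be the maximum of $L_\varphi(\lambda)$ over all $\lambda\in\cA$ of size $|\lambda|=n$, or $0$ if there are none. Let $\cL(n)$ be the maximum of $\cL_\varphi(n)$ over all identities. Logarithms are natural.

\subsection{Graphs and weights}\label{graphs}
The graph $G_\varphi$ has an edge $j\to i$ whenever $\varphi(i)=j$. We give this edge the \emph{weight} $jb_j=ia_i$. The \emph{mass} on a vertex $i$ is $i$ times its multiplicity in the current partition. Thus a step along an edge of weight $w$ moves $w$ units of mass from its tail to its head.

The components of $G_\varphi$ are paths and cycles, and the algorithm treats them independently. Conversely, take disjoint directed paths and cycles on the positive integers, and weight each edge by a common multiple of its ends. This defines an identity, in which $ia_i$ and $ib_i$ are the weights of the edges entering and leaving $i$, or $\infty$ if the edge is absent. All our examples are given in this form.

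Suppose that $\lambda$ has size at most $n$ and lies on a path, or on a cycle with an edge of weight greater than $n$. No mass can go around, so each edge carries at most $n$ units in total. The edge leaving $i$ has weight at least $i$. Hence, as in~\cite[Lemma 3.5]{KP},
\begin{equation}\label{path}
L_\varphi(\lambda)\le \sum_{i\le n}\frac ni\le n(1+\log n).
\end{equation}

\subsection{Linear forests}
For positive integers $g,h$ define the \emph{cost}
$$c(g,h)=g+h-\gcd(g,h).$$
This is the number of complex roots of unity whose order divides $g$ or $h$. It follows that $c(g,h)\le c(e,h)$ if $g\mid e$. Also $c(g,h)\ge\max\{2g,h\}$ if $g<h$, since $\gcd(g,h)$ divides both $g$ and $h-g$.

A \emph{linear forest} is an undirected graph whose components are paths. Put
$$E(m)=\min\sum_{t=1}^m t\,c(g_t,h_t),$$
where the minimum is over all linear forests with $m$ edges on the positive integers, and over all orderings $\{g_1,h_1\},\dots,\{g_m,h_m\}$ of their edges. Clearly $E$ is increasing, and in an optimal ordering the costs weakly decrease.

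\section{Main results}\label{results}

\subsection{The worst case}
We first define the constant.

\begin{prop}\label{gamma}
The limit $\gamma=\lim E(m)/m^3$ exists, and $\frac43(3-2\sqrt2)\le\gamma\le\frac4{15}$.
\end{prop}

Put $\kappa=(9\gamma)^{-1/3}$, so that $0.746<\kappa<0.787$.

\begin{thm}\label{main}
As $n\to\infty$,
$$\log\cL(n)=(\kappa+o(1))\sqrt[3]{n\log^2 n}.$$
Moreover:
\begin{enumerate}
\item there is an identity with $\limsup_n \log\cL_\varphi(n)/\sqrt[3]{n\log^2 n}=\kappa$;
\item there is an identity with $\log\cL_\varphi(n)=\Theta\bigl(\sqrt[3]{n\log^2 n}\bigr)$ for all large $n$.
\end{enumerate}
\end{thm}

\subsection{Paths and short cycles}
For paths, Theorems 3.6 and 3.7 of~\cite{KP} place the worst case between $n\log\log n$ and $n\log n$. For cycles of length at most $m$ they place it between $n^{m-1-\eps}$ and $n^{m-1}$.

\begin{thm}\label{poly}
Fix $m\ge3$.
\begin{enumerate}
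\item There is an identity such that $G_\varphi$ is a path and $\cL_\varphi(n)=\Theta(n\log n)$.
\item If all but finitely many cycles of $G_\varphi$ have length at most $m$, then $\cL_\varphi(n)=o(n^{m-1})$.
\item For every function $\omega(n)\to\infty$ there is an identity such that $G_\varphi$ consists of $m$-cycles and $\cL_\varphi(n)\ge n^{m-1}/\omega(n)$ for infinitely many $n$.
\end{enumerate}
\end{thm}

\subsection{Computing the bijection}
We write partitions in unary, so polynomial time means time polynomial in $|\lambda|$. Recall that $\FPNP$ is the class of functions computable in polynomial time with an $\mathsf{NP}$ oracle. A function in this class is \emph{complete} if every other one can be computed in polynomial time with a single call to it.

\begin{thm}\label{hard}
There is an identity, with $a_i$, $b_i$ and $\varphi(i)$ computable in time polynomial in $i$, which has the following properties.
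\begin{enumerate}
\item The map $\psi$ is $\FPNP$-complete. In particular, it is computable in polynomial time if and only if $\mathsf P=\mathsf{NP}$.
\item The satisfiability of a $3$-CNF formula with $N$ clauses can be decided in polynomial time with a single call to $\psi$, on a partition of size $O(N^3\log^5N)$.
\end{enumerate}
\end{thm}

By part (2), an algorithm for $\psi$ with running time $\exp O(n^{1/3-\eps})$, where $0<\eps<1/3$, would solve $3$-SAT in time $\exp O(N^{1-2\eps})$. Unless this is possible, no algorithm improves on the exponent $1/3$ which O'Hara's algorithm achieves by Theorem~\ref{main}.

\section{Proofs and examples}\label{proofs}

\subsection{The algorithm on a cycle}
Consider a cycle $i_1\to\dots\to i_m\to i_1$. Let $w_j$ be the weight of the edge leaving $i_j$, and put $w_0=w_m$. Let $\lambda\in\cA$ lie on this cycle, with mass $T_j$ on $i_j$. For $x\in w_0\Z$ put $x_0=x$, and define $x_j=x_j(x)$ and $r_j=r_j(x)$ by division with remainder:
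\begin{equation}\label{floor}
x_{j-1}+T_j=x_j+r_j,\qquad w_j\mid x_j,\qquad 0\le r_j<w_j.
\end{equation}
Note that $x_m\le x$ if and only if $r_1+\dots+r_m\ge|\lambda|$. The next lemma is a form of the least action principle of chip-firing~\cite{BL}; compare~\cite[Proposition 3.9]{KP} and~\cite[\S3]{BDJO}.

\begin{lemma}\label{least}
There is a least nonnegative $X\in w_0\Z$ with $x_m(X)\le X$. The algorithm sends total mass $x_j(X)$ along the edge leaving $i_j$, and stops with mass $r_j(X)$ on $i_j$.
\end{lemma}

\begin{proof}
Let $X_j$ be the total mass sent from $i_j$, and $X_0=X_m$. The final mass on $i_j$ is $X_{j-1}+T_j-X_j\in[0,w_j)$. Hence $X_j=x_j(X_0)$ for all $j$, and $x_m(X_0)=X_0$.

Now let $x\ge0$ satisfy $x_m\le x$. Let $y_j$ be the mass sent from $i_j$ up to some moment, and $y_0=y_m$. We claim that $y_j\le x_j$ for all $j$. This holds at the start. A step from $i_j$ requires
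$$y_j+w_j\le y_{j-1}+T_j\le x_{j-1}+T_j,$$
which gives $y_j+w_j\le x_j$. For $j=m$ this is also at most $x_0$. The claim follows by induction, and so $X_0\le x$.
\end{proof}

We also need a version with rounding up. Call $D_j=w_{j-1}-i_j-T_j$ the \emph{deficit} at $i_j$. The partitions in $\cA$ on the cycle correspond to all choices of multiples $D_j$ of $i_j$ with $0\le D_j<w_{j-1}$. Put $z_j=x_j+w_j$, and let $\lceil y\rceil_w$ denote the least multiple of $w$ which is at least $y$. Since $i_j$ divides $z_{j-1}$, $D_j$ and $w_j$, equation~\eqref{floor} becomes
\begin{equation}\label{ceil}
z_j=\lceil z_{j-1}-D_j\rceil_{w_j},\qquad r_j=w_j-i_j-(z_j-z_{j-1}+D_j).
\end{equation}
Thus $Z=X+w_0$ is the least positive multiple $z_0$ of $w_0$ for which $z_m\le z_0$.

Let $\Lambda=\lcm(w_1,\dots,w_m)$. If $z_0\le\Lambda$, then $z_j\le\Lambda$ for all $j$; in particular $Z\le\Lambda$. For the partition $\lambda_{\max}$ with all deficits zero, $z_m\le z_0$ holds only if $\Lambda\mid z_0$. This recovers~\cite[Theorem 3.2(5)]{KP}:
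\begin{equation}\label{max}
L_\varphi(\lambda)\le L_\varphi(\lambda_{\max})=\sum_{j=1}^m\Bigl(\frac{\Lambda}{w_j}-1\Bigr),
\qquad |\lambda_{\max}|=\sum_{j=1}^m(w_j-i_j).
\end{equation}

\subsection{Proof of Proposition~\ref{gamma}}
Take the edges $\{g,2g\}$ and $\{4g-3,4g-1\}$ for all $g\ge1$. They form a linear forest, and their costs are $2g$ and $8g-5$. The $s$-th smallest cost is therefore $\frac85s+O(1)$. The $m$ cheapest edges give $E(m)\le\frac4{15}m^3+O(m^2)$.

For the lower bound, take any linear forest with $m$ edges, and let $u(y)$ be the number of edges of cost greater than $y$. An edge of cost at most $y$ has an end in $[1,y/2]$, and an edge of cost at most $y/2$ has both ends there. The degrees of the vertices in $[1,y/2]$ add up to at most $y$. Hence $u(y)+u(y/2)\ge 2m-y$. The triangle inequality in $L^2(0,\infty)$ gives $(1+\sqrt2)^2\|u\|^2\ge 8m^3/3$. Therefore
$$\sum_t t\,c(g_t,h_t)\ge\int_0^\infty\bigl(1+2+\dots+u(y)\bigr)\,dy\ge\tfrac12\|u\|^2\ge\tfrac43(3-2\sqrt2)\,m^3.$$

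To show that the limit exists we separate small and large prime factors, as is done for the divisor graph (cf.~\cite{M}). Fix $0<\delta<1/4$, let $m$ be large, and take an optimal ordered forest. Since its costs decrease,
\begin{equation}\label{small}
\max\{g_t,h_t\}\le c(g_t,h_t)\le 2E(m)/t^2\le Km\qquad\text{for }t>\delta m,
\end{equation}
where $K$ depends only on $\delta$. Put $y=K/\delta^2$. Let $1=\rho_1<\rho_2<\cdots$ be the positive integers with no prime factor up to $y$. They form a periodic set, so $\rho_k=Ck+O_\delta(1)$ for some $C=C(\delta)$. Hence there is $B=B(\delta)$ such that $\rho_{uk}\le(1+\delta)u\rho_k$ for all integers $u\ge1$, whenever $\rho_k>B$. Every positive integer is uniquely a product $s\rho_k$ in which all prime factors of $s$ are at most $y$. We call $\rho_k$ its \emph{rough part}.

Delete the edges with $t\le\delta m$, the edges with an end at most $\delta m$, and the edges with an end whose rough part is at most $B$. Only $(\log m)^{O_\delta(1)}$ integers up to $Km$ have rough part at most $B$. So $m'\ge(1-4\delta)m$ edges remain.

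For integers $0\le v<u$ define $f_v(s\rho_k)=s\rho_{uk-v}$. These $u$ maps are injective and have disjoint images. We claim that every remaining edge $\{g,h\}$ satisfies
$$c(f_v(g),f_v(h))\le\frac{1+\delta}{1-\delta}\,u\,c(g,h).$$
If $g$ and $h$ have the same rough part, then $f_v$ multiplies $g$, $h$ and their gcd by the same factor, which is at most $(1+\delta)u$. Otherwise some prime greater than $y$ divides $g/\gcd(g,h)$ or $h/\gcd(g,h)$. Then $\gcd(g,h)\le Km/y\le\delta(g+h)$, and the claim follows from $f_v(g)+f_v(h)\le(1+\delta)u(g+h)$.

The $u$ images together form a linear forest with $um'$ edges. Order it so that the copies of the $t$-th edge have positions at most $ut$. This gives $E(um')\le\frac{1+\delta}{1-\delta}u^3E(m)$. Letting $u\to\infty$ and using that $E$ is increasing, we get
$$\limsup_{M\to\infty}\frac{E(M)}{M^3}\le\frac{1+\delta}{(1-\delta)(1-4\delta)^3}\cdot\frac{E(m)}{m^3}.$$
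Now take the lower limit in $m$, and let $\delta\to0$. \qed

\subsection{Proof of Theorem~\ref{main}: the upper bound}
In this subsection and the next we put
$$\ell=\log n,\qquad N=(n/\ell)^{1/3},\qquad\text{so that}\quad n=N^3\ell,\quad N\ell=\sqrt[3]{n\log^2n}.$$
Formula~\eqref{max} is not enough, since $\Lambda$ can be far too large when $|\lambda|$ is smaller than $|\lambda_{\max}|$. Instead we look at the longest initial arc of the cycle whose remainders can never add up to $|\lambda|$. The following lemma is the heart of the paper.

\begin{lemma}\label{key}
Let $w_0,\dots,w_k\le n$ be positive integers, let $i_1,\dots,i_k$ be distinct positive integers with $i_j\mid\gcd(w_{j-1},w_j)$, and let $T_1,\dots,T_k$ be integers. Define $r_j$ by~\eqref{floor}. If $r_1+\dots+r_k\le n$ for all $x\in w_0\Z$, then
$$\log\lcm(w_0,\dots,w_k)\le(\kappa+o(1))N\ell,$$
where the $o(1)$ depends only on $n$.
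\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and let $n$ be large. Constants in $O(\cdot)$ are absolute, while $o(\cdot)$ may depend on $\eps$. Put
$$\Lambda_j=\lcm(w_0,\dots,w_j),\qquad d_j=\Lambda_j/\Lambda_{j-1},\qquad e_j=\gcd(w_j,\Lambda_{j-1}).$$
Then $w_j=d_je_j$ and $i_j\mid e_j$. Let $J=\{j:d_j>1\}$.

\smallskip
\emph{Step 1: choosing the remainders.} Adding a multiple of $\Lambda_{j-1}$ to $x$ adds the same number to $x_{j-1}$ and leaves $r_1,\dots,r_{j-1}$ unchanged. In this way we can give $r_j$ each of the $d_j$ values in $[0,w_j)$ that lie in its residue class modulo $e_j$. For $j\in J$ the largest of these is at least $w_j-e_j\ge w_j/2$. Making this choice for all $j\in J$ in increasing order, we obtain
\begin{equation}\label{sumw}
\sum_{j\in J}w_j\le2n.
\end{equation}

\smallskip
\emph{Step 2: regular indices.} Call a prime \emph{large} if it exceeds $\eps N\ell$. Call $j\in J$ \emph{regular} if $i_j>\eps N$, $w_j\le N^2\ell/\eps$, and all prime factors of $d_j$ are large.

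The first condition fails for at most $\eps N$ indices, because the $i_j$ are distinct. The second fails for at most $2\eps N$ indices of $J$, by~\eqref{sumw}. As for the third, every prime power dividing $\Lambda_k$ is at most $n$, so a prime $p$ divides at most $\ell/\log p$ of the $d_j$. By the prime number theorem,
$$\sum_{p\le\eps N\ell}\frac{\ell}{\log p}\le 2\ell n^{1/4}+4\pi(\eps N\ell)=O(\eps N).$$
So $J$ has $O(\eps N)$ irregular elements.

Let $j$ be regular. Since $w_j<(\eps N\ell)^2$, the number $w_j$ has just one large prime factor, counted with multiplicity. Therefore $d_j$ is a large prime which does not divide $\Lambda_{j-1}$. These primes are distinct for distinct regular $j$. From $d_je_j=w_j$ and $e_j\ge i_j$ we get
\begin{equation}\label{sizes}
e_j\le N/\eps^2,\qquad d_j\le N\ell/\eps^2.
\end{equation}
In particular, there are $O(N/\eps^2)$ regular indices.

\smallskip
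\emph{Step 3: a linear forest.} For regular $j$, let $j'\le k$ be maximal such that $d_j$ divides all of $w_j,\dots,w_{j'}$. Call $j$ \emph{good} if $j'<k$ and the interval $(j,j']$ contains no element of $J$.

If $(j,j']$ meets $J$, then it contains the successor $j^+$ of $j$ in $J$. The large prime $d_j$ then divides both $w_{j^+}$ and $\Lambda_{j^+-1}$, so $j^+$ is irregular. If $(j,j']$ misses $J$ and $j'=k$, then $j$ is the last element of $J$. Hence all but $O(\eps N)$ elements of $J$ are good.

The intervals $[j,j']$ of the good indices are disjoint, and $i_1,\dots,i_k$ are distinct. So the pairs $\{i_j,i_{j'+1}\}$, for good $j$, are the edges of a linear forest. Put $c_j=c(i_j,i_{j'+1})$.

\smallskip
\emph{Step 4: the cost of an edge.} Let $U_0=\lfloor N\sqrt\ell\rfloor$, which is smaller than every large prime. We claim that for good $j$ and any $x$, we can add a multiple of $\Lambda_{j-1}$ to $x$ so that
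\begin{equation}\label{block}
r_j+\dots+r_{j'}\ge d_j\min\{c_j,U_0\}-e_jU_0.
\end{equation}
Write $p=d_j$, $e=e_j$, $h=i_{j'+1}$ and $d=\gcd(e,h)$. Since $h$ divides $w_{j'+1}$, it is prime to $p$. Since $h$ divides $w_{j'}$, it divides $\Lambda_{j'}=p\Lambda_{j-1}$. Therefore $h\mid\Lambda_{j-1}$.

By Step 1, the shifts $x+t\Lambda_{j-1}$ with $0\le t<p$ give the values $r_j=r^*+eu$ with $0\le u<p$, for a fixed $r^*\ge0$. Consider
$$S=r_{j+1}+\dots+r_{j'}=x_j-x_{j'}+T_{j+1}+\dots+T_{j'}$$
as a function of $u$. Both $x_j$ and $x_{j'}$ are multiples of $p$, so $S$ is constant modulo $p$. Modulo $h$, the number $x_{j'}$ vanishes and $x_{j-1}$ is constant, so $S\equiv\mathrm{const}-eu$. In particular $S$ is constant modulo $pd$.

Let $U=\min\{h/d,U_0\}$. The $U$ values $u=p-U,\dots,p-1$ give values of $S$ which are nonnegative, distinct, and congruent modulo $pd$. One of them is at least $(U-1)pd$. For this $u$,
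$$r_j+S\ge e(p-U)+(U-1)pd\ge p\bigl(e+(U-1)d\bigr)-eU_0.$$
If $U=h/d$, then $e+(U-1)d=c(e,h)\ge c_j$, because $i_j\mid e$. Otherwise $e+(U-1)d\ge U_0$. This proves~\eqref{block}.

\smallskip
\emph{Step 5: summation.} Apply Step 4 to the good indices in increasing order. A later choice does not alter the remainders already chosen. By~\eqref{sizes},
$$\sum_{j\text{ good}}d_j\min\{c_j,U_0\}\le n+O(N^3\sqrt\ell/\eps^4)=(1+o(1))n.$$
As $d_j>\eps N\ell$, only $o(N)$ good indices have $c_j>U_0$. Discard them, and let $m$ be the number of good indices that remain. Order these so that the primes $d_j$ increase. The $t$-th of the primes, say $p$, is large and satisfies $t\le\pi(p)$. Hence $p\ge(1-o(1))\,t\ell/3$. By Step 3 and the definition of $E$,
$$\tfrac13\ell\,E(m)\le(1+o(1))N^3\ell,\qquad\text{so}\qquad m\le\bigl((3/\gamma)^{1/3}+o(1)\bigr)N.$$
These $m$ indices have $\log d_j\le(\frac13+o(1))\ell$ by~\eqref{sizes}. The other $O(\eps N)$ elements of $J$ have $\log d_j\le\ell$. Since $\frac13(3/\gamma)^{1/3}=\kappa$, we conclude that
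$$\log\Lambda_k=\log w_0+\sum_{j\in J}\log d_j\le(\kappa+O(\eps)+o(1))N\ell.$$
As $\eps$ was arbitrary, the lemma follows.
\end{proof}

A partition of $n$ meets at most $n$ components of $G_\varphi$. By~\eqref{path}, it suffices to bound $L_\varphi(\lambda)$ for a nonempty $\lambda$ of size at most $n$, on a cycle whose weights are all at most $n$. The length $m$ of such a cycle is at most $n$.

Let $k\in\{0,\dots,m\}$ be maximal such that $r_1+\dots+r_k<|\lambda|$ for all $x$. By Lemma~\ref{least} we have $k<m$. The sum $r_1+\dots+r_{k+1}$ has period $\Lambda_{k+1}\le n\Lambda_k$, and it is at least $|\lambda|$ for some $x$. Therefore $X<n\Lambda_k$. Since $x_j(X)\le X+n$ for all $j$, we get
$$L_\varphi(\lambda)\le m(X+n)\le2n^2\Lambda_k.$$
Lemma~\ref{key} now gives $\log\cL(n)\le(\kappa+o(1))N\ell$. \qed

\subsection{Proof of Theorem~\ref{main}: the lower bounds}
Let $p_t$ be the $t$-th prime. Fix $0<\delta<1$ and a finite set $F$ of positive integers containing $1$. Put $m=\lfloor(1-\delta)(3/\gamma)^{1/3}N\rfloor$, and take an optimal ordered forest with $m$ edges. Delete the edges with $t\le\delta m$ and those that meet $F$, and drop isolated vertices. By~\eqref{small}, all remaining vertices are at most $Km$. For large $n$, the primes $p_t$ with $t>\delta m$ exceed both $Km$ and $\max F$.

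Orient each path of the forest. Replace the $t$-th edge $g\to h$ by two edges
$$g\ \longrightarrow\ p_t\gcd(g,h)\ \longrightarrow\ h,\qquad\text{of weights } p_tg \text{ and } p_th.$$
Then join the paths into one cycle, weighting each joining edge by the product of its ends. The vertices of this cycle are distinct and avoid $F$. Each weight is a common multiple of the ends of its edge. So the cycle defines an identity.

The two edges above and their middle vertex contribute exactly $p_tc(g,h)$ to the formula for $|\lambda_{\max}|$ in~\eqref{max}. The joining edges have total weight at most $K^2m^3$. Since $p_t\le(1+o(1))\,t\log m$ for $\delta m<t\le m$, we get
$$|\lambda_{\max}|\le(1+o(1))E(m)\log m+K^2m^3=\bigl((1-\delta)^3+o(1)\bigr)n\le n.$$
Add copies of the part $1$, which is not on the cycle, to obtain a partition of $n$. All weights are $m^{O(1)}$, and $\Lambda$ is divisible by at least $(1-\delta)m-2|F|$ primes greater than $\delta m$. By~\eqref{max},
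$$\log\cL(n)\ge(1-\delta-o(1))\,m\log m=\bigl((1-\delta)^2\kappa-o(1)\bigr)N\ell.$$
This completes the proof of the asymptotic formula.

\smallskip
For (1), repeat the construction with $\delta=1/s$ for $s=2,3,\dots$. At stage $s$, let $F$ consist of $1$ and all vertices used so far, and take $n$ sufficiently large. The cycles are disjoint, so together they define one identity.

\smallskip
For (2), take for each $M=2,4,8,\dots$ the cycle
$$2M\to p_M\to 2M+2\to p_{M+1}\to\dots\to4M-2\to p_{2M-1}\to2M,$$
and weight each edge by the product of its ends. These cycles are disjoint and avoid $1$. By~\eqref{max}, the partition $\lambda_{\max}$ has size $O(M^3\log M)$ and needs $\exp\Omega(M\log M)$ steps. For a given large $n$ we can choose $M=\Omega(N)$ with $|\lambda_{\max}|\le n$, and again add copies of $1$. \qed

\begin{exm}
The forest with edges $\{2,4\}$ and $\{4,3\}$, with the primes $5$ and $7$, gives the cycle $2\to10\to4\to7\to3\to2$ with weights $10,20,28,21,6$. Here $\Lambda=420$. The partition $\lambda_{\max}=2^23^64^47^3$ has size $59$ and needs $42+21+15+20+70-5=163$ steps.
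\end{exm}

\subsection{Proof of Theorem~\ref{poly}}
(1) We use the path from~\cite[\S4.5]{KP}, with a different input. The path is
$$1\to2\to3\to6\to5\to10\to7\to14\to\cdots,$$
and each edge is weighted by the lcm of its ends. Thus $2j-1\to4j-2$ has weight $4j-2$, and the next edge has weight $O(j^2)$. Start from $\lambda=1^n$. When the algorithm stops, the first $2k$ vertices hold total mass $O(k^3)$. This is at most $n/2$ for some $k=\Omega(n^{1/3})$. So each of the first $2k$ edges has carried mass at least $n/2$, and
$$L_\varphi(\lambda)\ge\frac n2\sum_{j\le k}\frac1{4j-2}=\Omega(n\log n).$$
The matching upper bound is~\eqref{path}.

\smallskip
(2) Fix $I$. Finitely many cycles are longer than $m$ or have a vertex smaller than $I$. By~\eqref{max}, they account for a bounded number of steps. Consider any other cycle, holding total mass $\nu$, and suppose that all its weights are at most $\nu$. Consecutive weights have a common divisor at least $I$, so $\Lambda/w_j\le(\nu/I)^{m-1}$ for every $j$. By~\eqref{max}, this cycle accounts for at most $m(\nu/I)^{m-1}$ steps. All remaining components are covered by~\eqref{path}. Summing over the components gives $\limsup\cL_\varphi(n)/n^{m-1}\le m/I^{m-1}$, and $I$ is arbitrary.

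\smallskip
(3) For each $I=m,2m,3m,\dots$ take a cycle on $I+1,\dots,I+m$. Choose a large $y>I+m$ and distinct primes $q_1,\dots,q_m\in[y,2y]$. Weight the $j$-th edge by $q_j$ times the product of its ends. Then $n=|\lambda_{\max}|$ lies between $y$ and $2m(I+m)^2y$. By~\eqref{max},
$$L_\varphi(\lambda_{\max})\ge y^{m-1}-1\ge C_In^{m-1},$$
where $C_I>0$ does not depend on $y$. It remains to take $y$ so large that $\omega(n)\ge1/C_I$. \qed

\subsection{Proof of Theorem~\ref{hard}}
We encode satisfiability by simultaneous incongruences, an idea which goes back to Stockmeyer and Meyer~\cite{SM}. As in~\cite{BDJO}, each incongruence is tested between two edges of equal large weight. Here these weights change from test to test, which leaves room for distinct vertices. We also test a composite modulus one prime at a time, which keeps the weights small.

Let $q_1<q_2<\cdots$ be the primes greater than $3$. Let $M\ge2$, and let $S_1,\dots,S_M$ be a list of nonempty subsets of $\{q_1,\dots,q_M\}$, each of size at most $4$. Put $v_k=q_{M+k}$ for $1\le k\le M$, and $v_{M+1}=v_1$. Define
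$$V_k=12v_k,\qquad W_k=48v_kv_{k+1},\qquad Q=48v_1\cdots v_M.$$
We build a cycle $C_M$ out of $M$ consecutive segments. If $S_k=\{p_1,\dots,p_s\}$, the vertices of the $k$-th segment are the first $s+2$ of the numbers $v_k,2v_k,3v_k,4v_k,6v_k,12v_k$. The edges leaving them have weights
$$W_k,\ V_kp_1,\ \dots,\ V_kp_s,\ W_k.$$
Each of these vertices divides $V_k$, and $V_k$ divides the weights of all edges that meet the segment. So $C_M$ defines an identity. By~\eqref{max}, every $\lambda\in\cA$ on $C_M$ has size $O(M^3\log^2M)$.

A \emph{test} on $S_k$ is a condition on an integer $z$ of one of three kinds:
\begin{itemize}
\item[(a)] the empty condition;
\item[(b)] $z\equiv0$ or $z\equiv V_k\pmod p$, where $S_k=\{p\}$;
\item[(c)] $z\not\equiv a\pmod{p_1\cdots p_s}$, where $a\not\equiv0\pmod{p_1\cdots p_s}$.
\end{itemize}

\begin{lemma}\label{tests}
Given a test on each $S_k$, let $Z$ be the least positive multiple of $Q$ which passes all of them. One can construct in polynomial time a partition $\lambda\in\cA$ on $C_M$ such that $Z\bmod p$ can be read off $\psi(\lambda)$, for every singleton $\{p\}$ in the list.
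\end{lemma}

\begin{proof}
Consider the $k$-th segment. Put $H=W_k/V_k=4v_{k+1}$, so that $H>p_1+\dots+p_s$. We give its vertices the deficits $0,V_k\theta_1,\dots,V_k\theta_{s+1}$, where the $\theta_t$ are nonnegative integers with
$$\theta_{t+1}<p_t\quad(1\le t\le s),\qquad \theta:=\theta_1+\dots+\theta_{s+1}<H.$$
These inequalities ensure that $\lambda\in\cA$.

Follow the recursion~\eqref{ceil} through the segment. The first vertex rounds the incoming number $z$ up to a multiple $V_ky_0$ of $W_k$. The next $s$ vertices produce $V_ky_1,\dots,V_ky_s$, where $y_t=\lceil y_{t-1}-\theta_t\rceil_{p_t}$. Put $\alpha_t=y_t-y_{t-1}+\theta_t\in[0,p_t-1]$. The last vertex produces
$$V_k\lceil y_0+\alpha_1+\dots+\alpha_s-\theta\rceil_H.$$
Since $H\mid y_0$ and $\theta<H$, this number is at least $z$. It equals $z$ if and only if $W_k\mid z$ and
\begin{equation}\label{pass}
\alpha_1+\dots+\alpha_s\le\theta.
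\end{equation}
We now choose the $\theta_t$ so that~\eqref{pass} is the required test on $z=V_ky_0$.

For (a), take $\theta_1=\sum_t(p_t-1)$ and all other $\theta_t=0$. For (b), take $\theta_1=1$ and $\theta_2=0$; then $\alpha_1\equiv1-y_0\pmod p$.

For (c), we must exclude one nonzero class $y_0\equiv a'\pmod{p_1\cdots p_s}$. We take $\theta=\sum_t(p_t-1)-1$, so that~\eqref{pass} fails only if $\alpha_t=p_t-1$ for all $t$. This happens exactly when $y_0+\sigma_t\equiv0\pmod{p_t}$ for all $t$, where
$$\sigma_t=\sum_{u\le t}(p_u-1-\theta_u)=1+\theta_{s+1}-\sum_{t<u\le s}(p_u-1-\theta_u).$$
The last expression involves only $\theta_{t+1},\dots,\theta_{s+1}$, and $\theta_{t+1}$ has coefficient $1$. So for $t=s,\dots,1$ in turn we can choose $\theta_{t+1}\in[0,p_t)$ with $\sigma_t\equiv-a'\pmod{p_t}$. The value of $\theta$ then determines $\theta_1$, and $\theta_1\ge-1$. If $\theta_1=-1$, then $\theta_{t+1}=p_t-1$ and hence $\sigma_t=p_t$ for all $t$. This would give $a'\equiv0$. Therefore $\theta_1\ge0$, as required.

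No segment decreases its input. So the whole cycle sends $z$ to a number at most $z$ if and only if every segment fixes $z$. This means that $Q\mid z$ and that $z$ passes all tests. Thus the number $Z$ of the lemma is the number $Z$ defined after~\eqref{ceil}. By Lemma~\ref{least} and~\eqref{ceil}, the final mass on the second vertex of the $k$-th segment determines $\alpha_1\equiv\theta_1-Z/V_k\pmod{p_1}$, and hence $Z\bmod p_1$.
\end{proof}

\emph{The identity.} We use one cycle $C_M$ for each $M=2,4,8,\dots$. These cycles are disjoint. The list for $C_M$ consists of the two sublists below. Each is taken with the largest parameter for which it has at most $M/2$ entries, and is omitted if there is none. The remaining entries are copies of $\{q_1\}$.

The first sublist has a parameter $N'$, which is a power of two. A Bene\v s network~\cite{B} has $4N'$ input wires, $4N'$ output wires and $O(N'\log N')$ switches. Each switch connects its two incoming wires to its two outgoing wires in either of the two ways. Every bijection from inputs to outputs is realized by a setting of the switches, which can be found in polynomial time. Identify the wires with distinct primes $q_1,q_2,\dots$. The sublist contains:
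\begin{itemize}
\item each wire, as a singleton;
\item two copies of each pair formed by an incoming and an outgoing wire of a switch;
\item two copies of each pair of consecutive input wires;
\item $N'$ disjoint quadruples of output wires.
\end{itemize}

The second sublist has a parameter $K$. It contains each nonempty set of at most four of the primes $q_1,\dots,q_K$, once for each nonzero residue modulo their product. Its length is $K^{O(1)}$.

The cycle $C_M$ can be built in time polynomial in $M$, and its vertices exceed $M$. So $a_i$, $b_i$ and $\varphi(i)$ are computable in time polynomial in $i$. On each cycle, the number $X<\Lambda$ of Lemma~\ref{least} has polynomially many digits, and it can be found by binary search with an $\mathsf{NP}$ oracle. Hence $\psi\in\FPNP$.

\smallskip
\emph{The formula.} Let $\Phi$ be a $3$-CNF formula with $N$ clauses, in variables $\xi_1,\dots,\xi_r$ which all occur. Form $\Phi'$ by adding the literal $\neg\xi_0$ to every clause, and adding the clauses $\xi_0\vee\neg\xi_t$ for $1\le t\le r$. Then $\Phi'$ has at most $4N$ clauses. Each has at most four literals, one of which is negative. The solutions of $\Phi'$ are the zero vector and the vectors $(1,\xi)$ in which $\xi$ satisfies $\Phi$. Below, all tests that we do not specify are empty.

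\smallskip
\emph{Proof of (2).} Choose $M=O(N\log N)$ with $N'\ge4N$. By repeating literals and clauses, we may assume that $\Phi'$ has exactly $N'$ clauses of four literals each. Put a test (b) on every wire, and call the wire $p$ false if $z\equiv0\pmod p$ and true otherwise. A test (c) can now forbid any one pattern of truth values on a listed set, except the pattern in which all are false. In particular, two such tests make two wires equal.

Assign the literals of each clause to one quadruple of outputs. Assign the same $4N'$ occurrences of literals to the inputs, sorted by variable, and set the switches so that the two assignments match. Make equal the wires connected by a switch, and also consecutive inputs belonging to the same variable. On each quadruple, forbid the pattern which falsifies the clause. This is allowed, because the clause has a negative literal.

Let $P$ be the product of the wires. The residues modulo $P$ which pass all tests correspond to the solutions of $\Phi'$, with $0$ corresponding to the zero vector. The multiples of $Q$ in $(0,QP]$ represent each residue modulo $P$ once, and the last of them represents $0$. So $\Phi$ is satisfiable if and only if $P\nmid Z$. By Lemma~\ref{tests}, this can be read off $\psi(\lambda)$. Finally, $|\lambda|=O(M^3\log^2M)=O(N^3\log^5N)$.

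\smallskip
\emph{Proof of (1).} By Krentel's theorem~\cite{K}, it is $\FPNP$-complete to find the lexicographically least solution of a Boolean formula, or to report that there is none. One may restrict to $3$-CNF formulas, by placing the auxiliary variables last. So it suffices to find the lexicographically least nonzero solution of $\Phi'$.

Choose $M=r^{O(1)}$ with $K\ge(r+1)^2$. Let $P_0,\dots,P_r$ be the products of disjoint blocks of $r+1$ primes among $q_1,\dots,q_K$, and let $P=P_0\cdots P_r$. Put $\beta_t=\lceil P_t/4^{t+1}\rceil/P_t$. Since $P_t>4^{r+1}$, we have $4^{-t-1}\le\beta_t<2\cdot4^{-t-1}$. Therefore $\sum_t\beta_t<1$ and $\beta_t>\sum_{u>t}\beta_u$. For $\xi\in\{0,1\}^{r+1}$, the numbers
$$z(\xi)=QP\sum_{t=0}^r\xi_t\beta_t$$
are thus multiples of $Q$ in $[0,QP)$, and they increase in the lexicographic order of $\xi$. Moreover $z(\xi)\equiv\xi_te_t\pmod{P_t}$, where $e_t=QP\beta_t\not\equiv0\pmod{P_t}$.

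Choose a prime $\pi_t\mid P_t$ which does not divide $e_t$. Impose the following tests of type (c).
\begin{itemize}
\item For each prime $p\mid P_t$, exclude all residues modulo $p$ other than $0$ and $e_t$.
\item For each prime $p\mid P_t$ with $p\ne\pi_t$ and $p\nmid e_t$, exclude the pairs of residues $(0,e_t)$ and $(e_t,0)$ modulo $(\pi_t,p)$.
\item For each clause of $\Phi'$ which is not a tautology, exclude its falsifying pattern modulo the primes $\pi_t$ of its variables.
\end{itemize}
All excluded classes are nonzero. The first two groups say that $z\equiv0$ or $e_t\pmod{P_t}$ for each $t$. By the Chinese remainder theorem, the multiples of $Q$ in $[0,QP)$ which pass all tests are exactly the $z(\xi)$ with $\xi$ a solution of $\Phi'$. Hence $Z=z(\xi)$ for the least nonzero solution $\xi$, and $Z=QP$ if there is none. The residues $Z\bmod\pi_t$ give the answer, and Lemma~\ref{tests} recovers them from $\psi(\lambda)$. \qed

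\section{Application: the speedy O'Hara's algorithm}\label{speedy}

The \emph{speedy} algorithm of~\cite[\S8.2]{P1} chooses an edge and makes all available steps along it in a single move. As noted in~\cite[\S5]{KP}, on a partition of $n$ one move replaces between $1$ and $n$ steps. A factor of $n$ does not affect our main theorem.

\begin{cor}
Theorem~\ref{main} holds for the number of moves of the speedy algorithm, with the same constant $\kappa$, whatever rule is used to choose the edges.
\end{cor}

\section{Final remarks}\label{final}

\subsection{}
We have not found a closed form for $\kappa$. Better bounds for $E(m)$ would narrow the interval in Proposition~\ref{gamma}. The problem resembles that of covering the divisor graph by paths, for which the limiting constant is also known only through numerical bounds~\cite{M}. We also do not know whether the upper limit in Theorem~\ref{main}(1) can be replaced by a limit.

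\subsection{}
The order of growth $\exp\Theta\bigl(\sqrt[3]{n\log^2n}\bigr)$ occurs in Okhotin's work on unambiguous unary automata~\cite{Ok}, as a variant of Landau's function. There too, each of $m$ primes is multiplied by a factor of order $m$. In the cycles of~\cite{KP} each prime is multiplied by another prime, and this loses a factor $\sqrt[3]{\log n}$ in the exponent.

\subsection{}
We stated Theorem~\ref{hard}(2) as an unconditional reduction, and not as a consequence of the exponential time hypothesis. A recent preprint~\cite{X}, which we do not use, announces a refutation of the counting version of that hypothesis. The optimality of the exponent $1/3$ needs only the weaker assumption that $3$-SAT has no algorithm with running time $\exp O(N^{1-\eps})$ for any $\eps>0$.

\subsection{}
Theorem~\ref{hard} is about O'Hara's map, not about all bijections. For the same identity, one can rank and unrank the partitions of $n$ in $\cA$ and in $\cB$ by dynamic programming. Matching equal ranks gives a bijection computable in polynomial time.

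\end{document}
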